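\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Graded Ehrhart series need not be rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Reiner and Rhoades that the \textit{$q$-Ehrhart series} of a lattice polytope is a rational function. First, we compute the series exactly for a family of lattice quadrilaterals and show that it has a natural boundary for every fixed $q\neq 0,1$. The cause is an irrational nef class on the blowup of a toric surface at one general point. We then construct lattice simplices, in every dimension at least three, whose series are not even D-finite. Finally, we prove rationality for all lattice triangles that admit a negative curve. These include the triangle with which Cavey showed that harmonic algebras need not be finitely generated.
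\end{abstract}

\section{Introduction}

For a lattice polytope $P\subseteq\R^n$, the numbers of lattice points in the dilations of $P$ are collected in the \textit{Ehrhart series}
\[ E_P(t)=\sum_{m\geq 0}|mP\cap\Z^n|\,t^m. \]
This is the Hilbert series of a finitely generated graded algebra, the semigroup algebra of $P$, and so it is a rational function. Reiner and Rhoades \cite{RR} refined each lattice point count to a polynomial $i_P(m;q)$ with nonnegative integer coefficients, whose definition we give in Section \ref{sec:background}. The resulting \textit{$q$-Ehrhart series}
\[ E_P(t,q)=\sum_{m\geq0}i_P(m;q)\,t^m \]
is the Hilbert series of a bigraded algebra $\H_P$, the \textit{harmonic algebra}. Their main conjecture begins with the following assertion.

\begin{conjecture}[{\cite[Conjecture 1.1]{RR}}]\label{conj}
The $q$-Ehrhart series of every lattice polytope lies in $\Q(t,q)$.
\end{conjecture}

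The conjecture holds for segments, antiblocking polytopes and several other families \cite{RR}, for unimodular zonotopes \cite{CP}, for hyperplane slices of cubes \cite{LM}, and for alcoved polytopes of type $A$ \cite{KMT}. It would follow from the finite generation of $\H_P$, which Reiner and Rhoades also conjectured. Cavey \cite{Ca} described $\H_P$ through the blowup of a toric variety, and deduced from work of Gonz\'alez and Karu \cite{GK} that finite generation fails for some lattice triangles. He left Conjecture \ref{conj} open.

In this paper we show that Conjecture \ref{conj} fails in every dimension $n\geq2$. Call a series in $\C[q][[t]]$ \textit{D-finite} if it satisfies a nonzero linear differential equation in $t$ with coefficients in $\C[t,q]$. Rational and algebraic series are D-finite. For $u>|v|$, let $P_{u,v}$ be the quadrilateral with vertices
\[ (0,0),\qquad (4u-2v,\ 6u-3v),\qquad (6u,\ 3u-6v),\qquad (4u+2v,\ -2u-v). \]
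The following result is proved in Section \ref{sec:quad}, where we also give a closed formula for $i_{P_{u,v}}(m;q)$.

\begin{theorem}\label{thm:quad}
Let $u,v$ be integers with $u>\sqrt2\,v>0$. Put $P=P_{u,v}$ and $\mu=8u-2\sqrt2\,v$.
\begin{enumerate}
\item The polynomial $i_P(m;q)$ has degree $\lfloor\mu m\rfloor$ for all $m\geq0$. The series $E_P(t,q)$ is not D-finite, and in particular is not rational.
\item For each complex number $q\neq0,1$, the function $t\mapsto E_P(t,q)$ continues meromorphically to the disc $|t|<|q|^{-\mu}$, and the circle $|t|=|q|^{-\mu}$ is its natural boundary.
\end{enumerate}
\end{theorem}

So $\H_P$ is not finitely generated, and neither is any other bigraded algebra with the same Hilbert series. The two excluded values of $q$ are true exceptions, since $E_P(t,0)=1/(1-t)$ and $E_P(t,1)=E_P(t)$.

\begin{example}\label{ex:quad}
The smallest member of the family is $P=P_{2,1}$, shown in Figure \ref{fig:quad}.
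\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.32]
\draw[step=1,gray!30,very thin] (0,-5) grid (12,9);
\filldraw[fill opacity=.2,thick] (0,0)--(6,9)--(12,0)--(10,-5)--cycle;
\filldraw (0,0) circle (4pt) node[left] {$(0,0)$};
\filldraw (6,9) circle (4pt) node[above] {$(6,9)$};
\filldraw (12,0) circle (4pt) node[right] {$(12,0)$};
\filldraw (10,-5) circle (4pt) node[below] {$(10,-5)$};
\end{tikzpicture}
\caption{The lattice quadrilateral $P_{2,1}$}
\label{fig:quad}
\end{figure}
Its $91$ lattice points are counted by
\[ i_P(1;q)=1+2q+3q^2+\cdots+12q^{11}+11q^{12}+2q^{13}. \]
The degrees of $i_P(1;q),i_P(2;q),\dots$ are $13,26,39,52,65,79,92,\dots$, the integer parts of the multiples of $16-2\sqrt2$.
\end{example}

Next, we turn to simplices. In Section \ref{sec:simplex} we lift Example \ref{ex:quad} to a tetrahedron.

\begin{theorem}\label{thm:simplex}
Let $T$ be the tetrahedron with vertices $(0,0,0)$, $(12,0,0)$, $(6,9,18)$ and $(10,-5,18)$. Then $E_T(t,q)$ is not D-finite. For every $n\geq3$ there is an $n$-dimensional lattice simplex whose $q$-Ehrhart series is not D-finite.
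\end{theorem}

Among simplices this leaves only triangles. Write $\vol(P)$ for twice the area of a polygon $P$, and put $\mu_P=\lim_{m}\deg i_P(m;q)/m$. One always has $\mu_P\geq\sqrt{\vol(P)}$. For a triangle, strict inequality means that the blown-up toric surface contains a curve of negative self-intersection other than the exceptional curve. The next result is proved in Section \ref{sec:triangle}.

\begin{theorem}\label{thm:triangle}
Let $P$ be a lattice triangle. If $\mu_P>\sqrt{\vol(P)}$, then $E_P(t,q)$ is rational, with denominator a product of factors $1-t^aq^b$. If $\vol(P)$ is not a perfect square, then $E_P(t,q)$ is rational only if $\mu_P>\sqrt{\vol(P)}$.
\end{theorem}

In particular, Cavey's triangle satisfies Conjecture \ref{conj} (see Example \ref{ex:cavey}), so his example could not have settled the question.

Our arguments draw on several earlier ideas. The translation into toric geometry is Cavey's \cite{Ca}. The use of an irrational ray in the nef cone of a surface to produce irrational behavior of linear systems, also on a threefold containing the surface, goes back to Cutkosky \cite{Cu} and Cutkosky and Srinivas \cite{CS}. Theorem \ref{thm:triangle} is a two-variable application of the periodicity method of \cite{CS}. Chen, Elizondo and Yang \cite{CEY} studied the related question of rationality for Hilbert series of Cox rings. We control negative curves by adjunction on a Calabi--Yau pair, a standard technique (see for instance \cite{To}), and we detect the natural boundary by equidistribution, following Hecke \cite{He}.

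The main new ingredient is an irrational nef class on a toric surface blown up at a \textit{single} general point. Laface and Ugaglia \cite{LU} recently found such classes on blowups of $\P^1\times\P^1$ at ten points, and used them to construct irrational Seshadri constants. For one point, Castravet, Laface, Tevelev and Ugaglia \cite{CLTU} obtained non-polyhedral effective cones from genus one curves of self-intersection zero, for polygons with five or more sides. Triangles and quadrilaterals were examined from that viewpoint in \cite{Pr,Kh}. Our construction uses no such curve, and it gives a non-polyhedral effective cone in Picard number three (Example \ref{ex:cone}).

We do not decide whether Conjecture \ref{conj} holds for all triangles. By Theorem \ref{thm:triangle}, for triangles of nonsquare volume it is equivalent to the existence of negative curves. That problem is studied in \cite{CK,GGK}, and to our knowledge it is open.

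\section{Background}\label{sec:background}

We work over $\C$. For a finite set $Z\subseteq\C^n$, let $\gr I(Z)$ be the ideal generated by the top degree forms of the polynomials vanishing on $Z$.

\begin{definition}[\cite{RR}]
For a lattice polytope $P\subseteq\R^n$, the polynomial $i_P(m;q)$ is the Hilbert series, in the variable $q$, of $\C[x_1,\dots,x_n]/\gr I(mP\cap\Z^n)$.
\end{definition}

Let $F_{m,d}$ be the space of Laurent polynomials supported on $mP$ that vanish to order at least $d$ at $e=(1,\dots,1)$, and put $h_P(m,d)=\dim F_{m,d}$. We allow all integers $m,d$, with $F_{m,d}=0$ for $m<0$. Cavey \cite[Theorem 1.2]{Ca} proved that $(\H_P)_{m,d}\simeq F_{m,d}/F_{m,d+1}$, so
\begin{equation}\label{eq:cavey}
i_P(m;q)=\sum_{d}\big(h_P(m,d)-h_P(m,d+1)\big)\,q^d.
\end{equation}
Thus $\deg i_P(m;q)$ is the largest order of vanishing at $e$ of a nonzero Laurent polynomial supported on $mP$. This quantity is superadditive in $m$ and grows at most linearly, so the limit $\mu_P$ exists. For a polygon, comparing $|mP\cap\Z^2|$ with the $\binom{d+1}{2}$ vanishing conditions gives $\mu_P\geq\sqrt{\vol(P)}$.

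Let $X$ be a projective toric variety whose fan refines the normal fan of $P$, and let $H$ be the nef divisor defined by $P$. If $E$ is the exceptional divisor of $\Bl_eX$, then
\begin{equation}\label{eq:sections}
F_{m,d}=H^0(\Bl_eX,\ mH-dE)\qquad(m,d\geq0).
\end{equation}
On a smooth toric surface, $H^2=\vol(P)$, and the degree of $H$ on the boundary curve $D_\rho$ is the lattice length of the face of $P$ with inner normal $\rho$; see \cite{Fu}.

We use three standard theorems, for which we refer to \cite[Theorems 9.1.18, 1.4.35 and 2.3.9]{La}. Numerical equivalence is written $\equiv$.
\begin{itemize}
\item \textit{Kawamata--Viehweg vanishing.} Let $M$ be a divisor on a smooth projective variety with $M\equiv K+N+B$. Suppose that $N$ is a nef and big $\Q$-divisor, and that $B$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(M)=0$ for $i>0$.
\item \textit{Fujita vanishing.} Let $M$ and $A$ be Cartier divisors on a projective variety, with $A$ ample. There is an $n_0$ such that $H^i(M+nA+N)=0$ for all $i>0$, all $n\geq n_0$ and all nef Cartier divisors $N$.
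\item \textit{Wilson's theorem.} If $L$ is a nef and big Cartier divisor on a projective variety, there is an effective divisor $G$ such that $|kL-G|$ is free for all large $k$.
\end{itemize}

Our test for D-finiteness is a Newton polygon argument.

\begin{lemma}\label{lem:degree}
Let $a_0,a_1,\dots\in\C[q]$ be nonzero polynomials such that $(\deg a_m)/m$ converges to an irrational number $\mu$. Then $\sum a_mt^m$ is not D-finite.
\end{lemma}

\begin{proof}
A differential equation would give a recurrence $\sum_{j=0}^s c_j(m,q)\,a_{m+j}=0$ for all large $m$, with $c_j\in\C[m,q]$ not all zero. At least two of the $c_j$ are nonzero, because $a_m\neq0$. For large $m$, the $q$-degree of each nonzero $c_j$ is a constant $\gamma_j$. The numbers $\gamma_j+\mu j$ are distinct. Say the largest occurs at $j_0$ and exceeds the others by at least $\varepsilon>0$.

Write $\deg a_m=\mu m+b_m$, so that $b_m=o(m)$. Some term of the recurrence with $j\neq j_0$ has degree at least that of the term $j_0$, and this gives $b_{m+j}\geq b_{m+j_0}+\varepsilon$. Hence for every large $n$ there is an $n'$ with $|n'-n|\leq s$ and $b_{n'}\geq b_n+\varepsilon$. Repeating this $\lfloor n/2s\rfloor$ times, we reach an index $n''\in[n/2,3n/2]$ with $b_{n''}\geq b_n+\varepsilon\lfloor n/2s\rfloor$. This contradicts $b_m=o(m)$.
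\end{proof}

\section{An irrational nef class via adjunction}\label{sec:nef}

Let $X$ be the toric surface with the sixteen rays $\rho=(\rho_1,\rho_2)$ below, listed counterclockwise. Consecutive rays have determinant one, so $X$ is smooth. The self-intersections follow from the relations $\rho^-+\rho^+=-(D_\rho^2)\,\rho$, where $\rho^\pm$ are the neighbors of $\rho$.
\[
\begin{array}{c|cccccccc}
\rho&(1,0)&(1,1)&(1,2)&(0,1)&(-1,1)&(-2,1)&(-5,2)&(-3,1)\\
D_\rho^2&-3&-2&-1&-3&-2&-3&-1&-2\\ \hline
\rho&(-1,0)&(-2,-1)&(-3,-2)&(-1,-1)&(0,-1)&(1,-1)&(3,-2)&(2,-1)\\
D_\rho^2&-5&-2&-1&-3&-2&-3&-1&-2
\end{array}
\]
Put $Y=\Bl_eX$, a surface of Picard number $15$, and write $D_\pm=D_{(\pm1,0)}$. Let $x,y$ be the coordinates on the torus. The function $y$ defines a morphism $Y\to\P^1$. Its fiber over $1$ is $C+E$, where $C$ is the strict transform of the curve $y=1$. We have $C^2=-1$ and $C\cdot E=C\cdot D_\pm=1$, and $C$ meets no other $D_\rho$. Comparing with the fibers over $0$ and $\infty$ gives $2(C+E)\sim\sum|\rho_2|D_\rho$. Since $K_Y=E-\sum D_\rho$, it follows that
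\begin{equation}\label{eq:CY}
-K_Y\equiv\Delta,\qquad\text{where}\qquad \Delta=C+D_++D_-+\frac12\sum_{|\rho_2|=1}D_\rho.
\end{equation}

The support of $\Delta$ consists of thirteen curves $Z_1,\dots,Z_{13}$, in three connected components. Two of these are the chains
\[ D_{(0,1)},\ D_{(-1,1)},\ D_{(-2,1)}\qquad\text{and}\qquad D_{(-1,-1)},\ D_{(0,-1)},\ D_{(1,-1)}. \]
The third is a tree. It consists of the chain $D_+,C,D_-$ together with four $(-2)$-curves, which we call \textit{leaves}. The leaves $D_{(1,1)},D_{(2,-1)}$ meet $D_+$, and the leaves $D_{(-3,1)},D_{(-2,-1)}$ meet $D_-$.

Let $A=(-Z_i\cdot Z_j)$. The block of $A$ for either of the two chains, and the Schur complement on $(D_+,C,D_-)$ obtained by eliminating the leaves, have inverses
\begin{equation}\label{eq:inverse}
\begin{pmatrix}3&-1&0\\-1&2&-1\\0&-1&3\end{pmatrix}^{-1}\!\!=\frac1{12}\begin{pmatrix}5&3&1\\3&9&3\\1&3&5\end{pmatrix},
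\quad
\begin{pmatrix}2&-1&0\\-1&1&-1\\0&-1&4\end{pmatrix}^{-1}\!\!=\frac12\begin{pmatrix}3&4&1\\4&8&2\\1&2&1\end{pmatrix}.
\end{equation}
Both matrices are positive definite, so $A$ is too. Since the off-diagonal entries of $A$ are nonpositive, all entries of $A^{-1}$ are nonnegative. The diagonal entry of $A^{-1}$ at a leaf is $\frac12$ plus a quarter of the diagonal entry at the adjacent curve $D_\pm$, so it is $\frac78$ or $\frac58$.

The four rays with $|\rho_2|=2$ are the inner normals of $P_{u,v}$. Let $H_{u,v}$ be the toric $\R$-divisor defined by $P_{u,v}$. It depends linearly on $(u,v)$, and we extend the notation to all $(u,v)\in\R^2$. Its degrees on the boundary curves are
\begin{equation}\label{eq:lengths}
\begin{array}{c|cccc}
\rho&(3,-2)&(-3,-2)&(1,2)&(-5,2)\\ \hline
H_{u,v}\cdot D_\rho&2u-v&u+v&2u+v&u-v
\end{array}
\end{equation}
and zero for all other $\rho$. From these we get $H_{u,v}\cdot C=6u$, and computing the area gives $H_{u,v}^2=48u^2-24v^2$. Define
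\[ N_{u,v}=H_{u,v}-6uE. \]
This class is orthogonal to every $Z_i$, and
\begin{equation}\label{eq:form}
N_{u,v}\cdot N_{a,b}=12ua-24vb.
\end{equation}
As $15-13=2$, the classes $N_{u,v}$ make up the whole orthogonal complement of the $Z_i$.

\begin{proposition}\label{prop:nef}
The class $N_{u,v}$ is nef whenever $u\geq\sqrt2\,|v|$.
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq Y$ be an irreducible curve different from the $Z_i$, and let $g$ be the vector of nonnegative integers $\Gamma\cdot Z_i$. The orthogonal projection of $\Gamma$ away from the $Z_i$ is the effective $\Q$-divisor $\Gamma^*=\Gamma+\sum(A^{-1}g)_iZ_i$. Write $\Gamma^*\equiv N_{a,b}$. Since $H_{1,0}$ is nef, $48a=H_{1,0}\cdot\Gamma^*\geq0$. Lemma \ref{lem:nonneg} below gives $a^2\geq2b^2$, so $a\geq\sqrt2\,|b|$. Therefore $N_{u,v}\cdot\Gamma=12ua-24vb\geq0$.
\end{proof}

\begin{lemma}\label{lem:nonneg}
With this notation, $(\Gamma^*)^2\geq0$.
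\end{lemma}

\begin{proof}
Suppose that $(\Gamma^*)^2=\Gamma^2+g^{\mathsf T}A^{-1}g$ is negative. Then $\Gamma^2<0$, and $K_Y\cdot\Gamma=-\Delta\cdot\Gamma\leq0$ by \eqref{eq:CY}. Adjunction leaves two possibilities.

The first is that $\Gamma^2=-2$ and $\Delta\cdot\Gamma=0$. Then $g=0$ and $\Gamma\equiv N_{a,b}$. By \eqref{eq:lengths}, both $2a+b$ and $a+b$ are integers, so $a,b\in\Z$. But then $\Gamma^2=12a^2-24b^2$ is divisible by $12$, a contradiction.

The second is that $\Gamma^2=-1$ and $\Delta\cdot\Gamma=1$, and so $g^{\mathsf T}A^{-1}g<1$. Here $g$ is either the basis vector of one of $D_+,C,D_-$, or the sum of the basis vectors of two curves, possibly equal, that have coefficient $\frac12$ in $\Delta$.

For $D_+,C,D_-$ the values of $g^{\mathsf T}A^{-1}g$ are $\frac32,4,\frac12$, by \eqref{eq:inverse}. Now consider a sum of two basis vectors. The diagonal entry of $A^{-1}$ is $\frac5{12}$ at the ends of the two chains, and at least $\frac58$ at the other curves of coefficient $\frac12$. Since $\frac58+\frac5{12}>1$, both curves must be ends. Two ends of the same chain give the value $1$, and one end taken twice gives $\frac53$. So only two cases remain:
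\begin{enumerate}
\item $g$ is the basis vector of $D_{(-1,0)}$;
\item $g$ is the sum of the basis vectors of one of $D_{(0,1)},D_{(-2,1)}$ and one of $D_{(-1,-1)},D_{(1,-1)}$.
\end{enumerate}
In both cases
\[ \sum_{|\rho_2|\leq1}(\Gamma\cdot D_\rho)\,\rho=(c,0)\qquad\text{with $c$ odd.} \]
The divisors of $x$ and $y$ have degree zero on $\Gamma$, so $\sum_\rho(\Gamma\cdot D_\rho)\rho=0$. Let $n_1,\dots,n_4$ be the intersection numbers of $\Gamma$ with the four curves in \eqref{eq:lengths}. The two coordinates of this relation read
\[ 3n_1-3n_2+n_3-5n_4+c=0,\qquad n_1+n_2=n_3+n_4. \]
The first equation makes $n_1+n_2+n_3+n_4$ odd, and the second makes it even. This is again a contradiction.
\end{proof}

\section{The $q$-Ehrhart series via vanishing theorems}\label{sec:quad}

In this section we prove Theorem \ref{thm:quad}. Since $mP_{u,v}=P_{mu,mv}$, the following proposition determines every $h_P(m,d)$.

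\begin{proposition}\label{prop:h0}
Let $u>\sqrt2\,v>0$ and $d\geq0$ be integers, and put $k=8u-d$. Then
\[
h^0(Y,H_{u,v}-dE)=
\begin{cases}
24u^2-12v^2+3u+1-\binom{d+1}{2}&\text{if } d\leq6u,\\[2pt]
\lfloor 3k^2/2\rfloor-12v^2+1&\text{if } d\geq6u\text{ and }k>2\sqrt2\,v,\\[2pt]
0&\text{if } k<2\sqrt2\,v.
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $r=d-6u$ and $L=H_{u,v}-dE=N_{u,v}-rE$, so that $k=2u-r$. We have $L\cdot N_{\sqrt2,1}=6\sqrt2\,(k-2\sqrt2\,v)$. Since $N_{\sqrt2,1}$ is nef, this proves the third case.

Suppose next that $r\geq0$ and $k>2\sqrt2\,v$. Because $E\cdot N_{a,b}=6a$, the projection $E^*$ is numerically equivalent to $N_{1/2,0}$. By \eqref{eq:inverse}, $E^*=E+Z$ with
\[ Z=2D_++4C+D_-+D_{(1,1)}+D_{(2,-1)}+\tfrac12\Lambda,\qquad\Lambda=D_{(-3,1)}+D_{(-2,-1)}. \]
Hence $L\equiv N+rZ$, where $N=N_{k/2,v}$. The class $N$ is nef by Proposition \ref{prop:nef}, and it is big because $N^2=3k^2-24v^2>0$.

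Every effective divisor $G\in|L|$ contains $rZ$. Indeed, let $G_0$ be the part of $G$ supported on the $Z_i$. Then $(G_0-rZ)\cdot Z_i=-(G-G_0)\cdot Z_i\leq0$ for all $i$. Since $A^{-1}$ has nonnegative entries, $G_0\geq rZ$. It follows that $h^0(L)=h^0(M)$, where
\[ M=L-\lceil rZ\rceil\equiv N-\tfrac\epsilon2\Lambda \]
and $\epsilon\in\{0,1\}$ is the common parity of $r$ and $k$.

Let $R=D_++C+D_-$. By \eqref{eq:CY},
\[ M-R\equiv K_Y+N+\big(\Delta-R-\tfrac\epsilon2\Lambda\big). \]
The last term is supported on the toric boundary and has coefficients $0$ and $\frac12$. Kawamata--Viehweg vanishing gives $H^i(M-R)=0$ for $i>0$. The curve $R$ is a chain of three smooth rational curves, on which $M$ has degrees $0,0,-\epsilon$. So $H^1(R,M|_R)=0$, and therefore $H^i(M)=0$ for $i>0$. Finally, $K_Y\cdot N=K_Y\cdot\Lambda=0$ and $\Lambda^2=-4$. Riemann--Roch now gives
\[ h^0(M)=1+\tfrac12M^2=1+\tfrac12(3k^2-24v^2-\epsilon), \]
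which is the second case.

By Pick's theorem, $P_{u,v}$ has $24u^2-12v^2+3u+1$ lattice points. At $d=6u$ the second case gives $6u^2-12v^2+1$, which is smaller by exactly $\binom{6u+1}{2}$. The conditions for vanishing to order $6u$ are therefore linearly independent. So are the conditions for any smaller order, and this is the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Put $\beta=2\sqrt2\,v$ and $k_m=\lceil\beta m\rceil$. By \eqref{eq:cavey}, \eqref{eq:sections} and Proposition \ref{prop:h0},
\begin{equation}\label{eq:formula}
\begin{aligned}
i_P(m;q)={}&\sum_{d=0}^{6um-1}(d+1)q^d+\sum_{k=k_m+1}^{2um}\Big(3k-\frac32+\frac{(-1)^k}{2}\Big)q^{8um-k}\\
&+\Big(\big\lfloor\tfrac32k_m^2\big\rfloor-12v^2m^2+1\Big)q^{8um-k_m}.
\end{aligned}
\end{equation}
The last coefficient is positive, and $8um-k_m=\lfloor\mu m\rfloor$. With Lemma \ref{lem:degree}, this proves part 1.

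For part 2, fix $q\neq0,1$. Choose $\lambda$ with $\exp(\lambda)=q$, and write $q^s=\exp(\lambda s)$. Put $\theta_m=k_m-\beta m\in[0,1)$, so that $8um-k_m=\mu m-\theta_m$. Call a sequence \textit{negligible} if it is the sum of a sequence with rational generating function and a sequence that is $O(|q|^{\mu m})$. We examine the terms of \eqref{eq:formula} in turn.

The first sum is a linear combination of $1$, $q^{6um}$ and $mq^{6um}$, so it is negligible. The terms of the second sum that involve $(-1)^k$ form a geometric progression. For $q\neq-1$ they add up to a constant times $q^{6um}$, plus $O(|q|^{\mu m})$. For $q=-1$ they add up to $\frac12(2u-\beta)m+O(1)$. In both cases the result is negligible.

For the rest of the second sum, choose the constant in $\psi(k)=\frac{3k}{q-1}+c$ so that $q\psi(k-1)-\psi(k)=3k-\frac32$. The sum then telescopes to
\[ \psi(k_m)\,q^{\mu m-\theta_m}-\psi(2um)\,q^{6um}. \]
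The last coefficient in \eqref{eq:formula} is $\frac32(k_m^2-\beta^2m^2)+O(1)=3\beta m\theta_m+O(1)$. Altogether, up to a negligible sequence, $i_P(m;q)$ equals
\[ 3\beta m\,\phi(\theta_m)\,q^{\mu m},\qquad\text{where}\qquad\phi(\theta)=q^{-\theta}\Big(\theta+\frac1{q-1}\Big). \]
Thus $E_P(t,q)$ is a rational function of $t$ plus $G(q^\mu t)$, where
\[ G(w)=\sum_{m\geq0}\big(3\beta m\,\phi(\theta_m)+O(1)\big)\,w^m \]
is holomorphic for $|w|<1$.

For $n\in\Z$ let $\zeta_n=\exp(2\pi in\beta)$, so that $\zeta_n^m=\exp(-2\pi in\theta_m)$. Since $\beta$ is irrational, the $\theta_m$ are equidistributed in $[0,1)$. The averages of $\phi(\theta_m)\zeta_n^m$ therefore converge to
\[ \widehat\phi(n)=\int_0^1\phi(\theta)\exp(-2\pi in\theta)\,d\theta=\frac{1-q^{-1}}{(\lambda+2\pi in)^2}\neq0. \]
Summation by parts gives $(1-s)^2G(s\zeta_n)\to3\beta\,\widehat\phi(n)$ as $s\to1^-$. So $G$ is unbounded near each $\zeta_n$. These points are dense in the unit circle, while poles are isolated. Hence $G$ has no meromorphic continuation across any arc of the circle.
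\end{proof}

\begin{example}\label{ex:cone}
Let $X_P$ be the toric surface of the normal fan of $P=P_{2,1}$. Then $\Bl_eX_P$ has Picard number three, and by \eqref{eq:sections} its pseudoeffective cone has $H-(16-2\sqrt2)E$ on its boundary. So the cone is not rational polyhedral. On a normal projective $\Q$-factorial surface of Picard number at least three, a polyhedral pseudoeffective cone is always rational polyhedral \cite[Proposition 2.3]{CLTU}. This cone is therefore not polyhedral.
\end{example}

\section{Simplices via restriction to a subtorus}\label{sec:simplex}

Throughout this section $P=P_{2,1}$ and $\mu=16-2\sqrt2$, and the torus coordinates are $x,y,z$. The tetrahedron $T$ of Theorem \ref{thm:simplex} is given by
\begin{equation}\label{eq:T}
\max\Big(\frac{p_2}{9},\,-\frac{p_2}{5}\Big)\leq\frac{p_3}{18}\leq\min\Big(\frac{7p_1+2p_2}{60},\,\frac{84-7p_1-2p_2}{24}\Big),
\end{equation}
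and its projection to the first two coordinates is $P$. Setting $z=1$ sends Laurent polynomials supported on $mT$ to Laurent polynomials supported on $mP$, and does not lower the order of vanishing at $e$. We first show that, asymptotically, the maximal order on $P$ can be attained by such restrictions.

\begin{proposition}\label{prop:lift}
Let $r$ be rational with $0<r<4-2\sqrt2$. There are integers $n\geq1$ and $c\geq0$ with the following property. For all large $k$, some Laurent polynomial supported on $knT$ vanishes to order at least $kn(12+r)-c$ at $e$ and is not divisible by $z-1$.
\end{proposition}

\begin{proof}
Let $T'=T\cap\{2r\leq p_1\leq12-r\}$. Comparing vertices shows that its projection to the plane is the hexagon
\begin{equation}\label{eq:hexagon}
P\cap\{2r\leq p_1\leq12-r\}=P_{2-r/2,\,1}+\big(\{2r\}\times[-r,3r]\big).
\end{equation}
By \eqref{eq:T}, the vertical segments of $T'$ over $(60/7,0)$, $(2r,0)$ and $(12-r,0)$ have lengths
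\begin{equation}\label{eq:segments}
18>12+r,\qquad \tfrac{21}{5}r>4r,\qquad \tfrac{21}{4}r>4r.
\end{equation}

Choose a smooth projective toric threefold $V$ whose fan refines both the normal fan of $T'$ and the fan of $X\times\P^1$. Let $H'$ be the nef $\Q$-divisor defined by $T'$. The function $z$ is a morphism $V\to\P^1$, and its fiber $\Sigma$ over $1$ is a smooth toric surface dominating $X$. The torus and the two orbits $O_\pm$ of the rays $(\pm1,0,0)$ form an open set $U\simeq\P^1\times(\C^*)^2$. This set contains the complete curve $\ell=\{y=z=1\}$, which has trivial normal bundle.

Let $\widetilde V$ be obtained by blowing up $e$ and then the strict transform of $\ell$. Denote the exceptional divisors by $E_1,E_2$, and the strict transform of $\Sigma$ by $\widetilde\Sigma\simeq\Bl_e\Sigma$. The fiber of $\widetilde V$ over $z=1$ is $\Phi=\widetilde\Sigma+E_1+E_2$. We claim that
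\[ L=H'-(12+r)E_1-4rE_2 \]
is nef and big.

We first restrict $L$ to the components of $\Phi$. A vertical unit segment in the plane defines the class $C+E$ on $Y$. So by \eqref{eq:hexagon}, $L|_{\widetilde\Sigma}$ is the pullback of
\[ H_{2-r/2,\,1}+4r(C+E)-(12+r)E-4rC=N_{2-r/2,\,1}, \]
which is nef by Proposition \ref{prop:nef}. The surface $E_1$ is a plane blown up at a point. On it, $L$ is $12+r$ times a line minus $4r$ times the exceptional curve, and this is nef because $12+r\geq4r$. The strict transform of $\ell$ has normal bundle $\Oo(-1)^{\oplus2}$, so $E_2\simeq\P^1\times\P^1$. One ruling consists of the fibers over $\ell$, on which $L$ has degree $4r$. The other contains $\widetilde\Sigma\cap E_2$, on which $L$ has degree $N_{2-r/2,1}\cdot C=0$. So $L|_{E_2}$ is nef as well.

Now let $\Gamma$ be an irreducible curve not contained in $\Phi$. If $\Gamma$ misses $E_1\cup E_2$, then $L\cdot\Gamma=H'\cdot\Gamma\geq0$. Otherwise its image in $V$ meets $U$, so its generic point lies in an orbit $O$ which is the torus or one of $O_\pm$. The face of $T'$ corresponding to $O$ is $T'$ itself or one of the facets $p_1=2r$ and $p_1=12-r$.

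Suppose this face contains a rational vertical segment of length $\kappa$. After clearing denominators, a monomial times $(z-1)^\kappa$ is supported on the segment. As a section of $H'$ on $V$, it has divisor $\kappa\Sigma$ plus an effective toric divisor disjoint from $O$. Hence $(H'-\kappa\Phi)\cdot\Gamma\geq0$. If $O$ is the torus, \eqref{eq:segments} lets us take $\kappa=12+r$. Then $L\cdot\Gamma\geq0$, since
\begin{equation}\label{eq:L}
L=\big(H'-(12+r)\Phi\big)+(12+r)\widetilde\Sigma+(12-3r)E_2.
\end{equation}
If $O=O_\pm$, we take $\kappa=4r$. In this case $\Gamma$ misses $E_1$, so $L\cdot\Gamma\geq(H'-4r\Phi)\cdot\Gamma\geq0$. This proves that $L$ is nef.

By \eqref{eq:segments}, the polytope $T'\cap\big(T'-(0,0,12+r)\big)$ has nonempty interior. So $H'-(12+r)\Phi$ is big, and $L$ is big by \eqref{eq:L}.

Choose $n$ so that $nT'$ is a lattice polytope and $nr\in\Z$. By Wilson's theorem there is a constant $c$ such that, for all large $k$, some section of $knL$ vanishes to order at most $c$ along $\widetilde\Sigma$. This section is a Laurent polynomial $(z-1)^jf$ supported on $knT$, of order at least $kn(12+r)$ at $e$, with $j\leq c$ and $f$ not divisible by $z-1$. The Newton polytope of $f$ is contained in that of $(z-1)^jf$. So $f$ has the required properties.
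\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
The point $(60,0,0)$ lies on both lower facets of $7T$, and $(60,0,126)$ lies on both upper facets. Comparing the inequalities \eqref{eq:T}, we find that
\[ mT\cap\big(mT-(0,0,126)\big)=(m-7)T+(60,0,0) \]
for $m\geq7$, and that the left side is empty for $m<7$. Therefore the elements of $F_{m,d}$ divisible by $(z-1)^{126}$ are exactly those of $x^{60}(z-1)^{126}F_{m-7,\,d-126}$. It follows that
\[ g(m,d)=h_T(m,d)-h_T(m-7,d-126) \]
is nonzero precisely when $F_{m,d}$ has an element not divisible by $(z-1)^{126}$. For $m\geq0$, let $\delta_m$ be the largest such $d$. By \eqref{eq:cavey}, the coefficient of $t^m$ in $(1-t^7q^{126})E_T(t,q)$ is
\[ \sum_d\big(g(m,d)-g(m,d+1)\big)q^d, \]
a nonzero polynomial of degree $\delta_m$.

Suppose that $(z-1)^jf\in F_{m,d}$, with $j<126$ and $f(x,y,1)\neq0$. Then $f(x,y,1)$ is supported on $mP$ and has order at least $d-j$ at $(1,1)$. Theorem \ref{thm:quad} gives $\delta_m\leq\mu m+125$. On the other hand, $\delta_m$ is nondecreasing because $0\in T$. So Proposition \ref{prop:lift} gives $\liminf\delta_m/m\geq12+r$ for all rational $0<r<4-2\sqrt2$. Thus $\delta_m/m\to\mu$. By Lemma \ref{lem:degree}, $(1-t^7q^{126})E_T(t,q)$ is not D-finite. Multiplication by a polynomial preserves D-finiteness, so $E_T(t,q)$ is not D-finite either.

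For the free join of two lattice polytopes, Reiner and Rhoades \cite[Section 1.2]{RR} show that $E_{Q*Q'}=\frac{1-t}{1-qt}E_QE_{Q'}$. When $Q'$ is a point, this says that taking a pyramid divides the series by $1-qt$. Iterated pyramids over $T$ give the required simplices.
\end{proof}

\section{Triangles via negative curves}\label{sec:triangle}

We will use the following result of Cutkosky and Srinivas \cite[Theorem 7]{CS}. If an element of a connected commutative algebraic group over $\C$ generates a Zariski dense subgroup, then every infinite subset of that subgroup is Zariski dense.

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
If $\mu_P=\sqrt{\vol(P)}$ is irrational, Lemma \ref{lem:degree} shows that $E_P(t,q)$ is not rational. This proves the second assertion.

Assume now that $\mu_P>\sqrt{\vol(P)}$. Let $X_P$ be the toric surface of the normal fan of $P$, and let $S=\Bl_eX_P$. This surface is $\Q$-factorial, and its class group is finitely generated of rank two. By assumption, some effective divisor in a class $mH-dE$ with $d>0$ has negative square. It has negative degree on one of its components $\Gamma$, and then $\Gamma^2<0$ and $\Gamma\neq E$. The cone of curves of $S$ is therefore spanned by $E$ and $\Gamma$.

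Choose a positive multiple $\Gamma_0$ of $\Gamma$ whose class lies in $\Z H+\Z E$, and a nonzero nef class $D\in\Z H+\Z E$ with $D\cdot\Gamma=0$. The nef cone is spanned by $H$ and $D$.

\textit{Step 1.} Let $M$ be a Cartier divisor and let $N$ be $H$ or $D$. We claim that $h^0(M+jN)$ is a quasi-polynomial in $j$ for large $j$.

Let $B=E$ if $N=H$, and $B=\Gamma_0$ if $N=D$. Then $aN-B$ is ample for large $a$. By Fujita vanishing there is a fixed multiple $W=nB$ such that $H^i(M+jN-W)=0$ for $i>0$ and all large $j$. For such $j$,
\[ h^0(M+jN)=\chi(M+jN-W)+h^0\big(W,(M+jN)|_W\big). \]
The first term is a polynomial in $j$. The line bundle $\xi=N|_W$ has degree zero on the irreducible curve $W$, so it is a point of the commutative algebraic group $\Pic^0(W)$. Let $G$ be the Zariski closure of the subgroup generated by $\xi$, and let $b$ be its number of components. Then $\xi^b$ generates a dense subgroup of the identity component $G^0$.

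Fix a residue $j_0$ modulo $b$. By semicontinuity, the function $\zeta\mapsto h^0(W,M|_W\otimes\xi^{j_0}\otimes\zeta)$ on $G^0$ is constant outside a proper closed subset. By the theorem quoted above, this subset contains $\xi^{bj}$ for only finitely many $j$. So the second term is eventually periodic, which proves the claim.

\textit{Step 2.} Give the class $mH-dE$ the weight $t^mq^d$, and consider
\[ \sum_{m,d\geq0}h^0(mH-dE)\,t^mq^d. \]
Only classes in the cone spanned by $H$ and $\Gamma_0$ contribute. These classes form a finite disjoint union of sets of the forms $M+\N H+\N D$ and $M+\N D+\N\Gamma_0$.

Since $H+D$ is ample, Fujita vanishing shows that $h^0(M+iH+jD)$ is a polynomial in $i,j$ once both are large. The rest of $M+\N H+\N D$ is a finite union of points and of rays in the directions $H$ and $D$, to which Step 1 applies.

On a set of the second form, $(M+iD+j\Gamma_0)\cdot\Gamma$ is independent of $i$ and tends to $-\infty$ with $j$. So there is a $j_1$ such that $\Gamma_0$ is in the fixed part for all $j>j_1$ and all $i$. Then $h^0(M+iD+j\Gamma_0)=h^0(M+iD+j_1\Gamma_0)$ for $j\geq j_1$, and Step 1 applies to each of the rays with $j\leq j_1$.

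The series is therefore rational, with denominator a product of factors $1-t^aq^b$. By \eqref{eq:cavey},
\[ qE_P(t,q)=(q-1)\sum_{m,d\geq0}h_P(m,d)\,t^mq^d+E_P(t), \]
so the same holds for $E_P(t,q)$.
\end{proof}

We close with the triangle used in \cite{Ca}.

\begin{example}\label{ex:cavey}
Let $P$ have vertices $(0,0)$, $(7,56)$ and $(-45,30)$, so that $\vol(P)=2730$. The polynomial $(y-1)^{105}$ is supported on $2P$. Hence $\mu_P\geq105/2>\sqrt{2730}$, and $E_P(t,q)$ is rational by Theorem \ref{thm:triangle}. Cavey showed that $\H_P$ is not finitely generated. So the rationality of the $q$-Ehrhart series is strictly weaker than the finite generation of the harmonic algebra, and both can fail in dimension two.
\end{example}

\end{document}
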